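\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{pro}[lemma]{Proposition}
\newtheorem{fed}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\disc}{\mathbb{D}}
\newcommand{\toep}{\mathfrak{T}}
\newcommand{\bop}{\mathfrak{L}(A^2)}
\newcommand{\radop}{T_{rad}}
\newcommand{\li}{\ell^\infty}
\newcommand{\so}{\mathrm{SO}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overline}

\begin{document}

\title{The eigenvalues of radial operators in the Toeplitz algebra: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
An operator on the Bergman space of the disk is radial when every monomial is an eigenvector.
Su\'arez determined which eigenvalue sequences occur for radial operators in the Toeplitz algebra.
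We give a short, self-contained proof of his theorem, including the norm convergence of the
Toeplitz operators built from the higher Berezin transforms.
\end{abstract}

\section{Introduction and preliminaries}

Let $dA$ be area measure on the unit disk $\disc$, normalized to have mass one. The analytic functions in
$L^2(\disc,dA)$ form the Bergman space $A^2$, which has the orthonormal basis $e_n(z)=\sqrt{n+1}\,z^n$, $n\ge0$.
Write $P$ for the orthogonal projection onto $A^2$ and $\bop$ for the bounded operators on $A^2$.
Each $a\in L^\infty(\disc)$ defines a Toeplitz operator $T_af=P(af)$, and the Toeplitz algebra $\toep$ is the
smallest closed subalgebra of $\bop$ that contains all of them.

The diagonal of $S\in\bop$ is the sequence $\lambda(S)$ given by $\lambda_n(S)=\la Se_n,e_n\ra$.
We call $S$ radial if $Se_n=\lambda_n(S)e_n$ for all $n$, and in that case $\|S\|=\|\lambda(S)\|_{\li}$.
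Let $\radop$ be the set of operators $T_b$ whose symbol is bounded and radial, that is, $b(z)=b(|z|)$.
Integrating in polar coordinates, one finds that such an operator is radial and that
\begin{equation}\label{eig}
\lambda_n(T_b)=\int_0^1 b(\sqrt t\,)\,(n+1)t^n\,dt .
\end{equation}

Su\'arez \cite{su08} proved that a radial operator $S$ lies in $\toep$ exactly when $\lambda(S)$ is a uniform limit
of bounded sequences whose first differences are $O(1/n)$, or equivalently, of bounded sequences whose second
differences are $O(1/n^2)$. His proof has three ingredients. One is his earlier theorem \cite{su05} that
$T_{B_k(S)}\to S$ for every radial $S\in\toep$, where $B_k$ is the transform recalled below. The others are an
invariant Laplacian acting on operators, and a recursive construction showing that the two classes of sequences
have the same closure. Grudsky, Maximenko and Vasilevski \cite{gmv} identified this closure with the slowly
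oscillating sequences, and the theorem was carried to weighted spaces on the ball in \cite{bhv}.

Other approaches have appeared since. Herrera Ya\~nez, Maximenko and Vasilevski \cite{hmv} deduce the density of the
sequences \eqref{eig} among the slowly oscillating ones from the corresponding theorem for vertical symbols on the
half-plane. Dawson, Dewage, Mitkovski and \'Olafsson \cite{ddmo} use quantum harmonic analysis to describe the
closed algebra generated by $\radop$ through norm continuity under the M\"obius group; see \cite{ddo} for bounded
symmetric domains. To pass from that algebra to all the radial operators in $\toep$, one must also control
products of Toeplitz operators with nonradial symbols. This can be done with \cite{su05}, or with Xia's theorem
\cite{xia} that Toeplitz operators are dense in $\toep$.

The proof given here uses none of these results. It rests on two estimates. In Section \ref{sdiag}, a bound for the
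commutator of $T_a$ with multiplication by $z^p$ shows that the diagonal of every operator in $\toep$ oscillates
slowly. In Section \ref{sapp}, Parseval's identity shows that the eigenvalues of $T_{B_k(S)}$ are averages of those
of $S$ with second moment at most $2/k$, and convergence follows as it does for Bernstein polynomials.
No Laplacian, Fourier transform or localization is needed, and the equality of the two closures is a by-product.

\subsection{The $k$-Berezin transform}

For $z\in\disc$ and an integer $k\ge0$, put $K_z^k(\zeta)=(1-\ov z\zeta)^{-2-k}$.
The following transform was introduced in \cite{su04}.

\begin{fed}
For $S\in\bop$ and $z\in\disc$, let
$$
B_k(S)(z)=(k+1)(1-|z|^2)^{2+k}\sum_{j=0}^k\binom kj(-1)^j\la S(\zeta^jK_z^k),\zeta^jK_z^k\ra .
$$
\end{fed}

\noindent
We check the few standard properties that we need. The automorphism
$\varphi_z(\zeta)=(z-\zeta)/(1-\ov z\zeta)$ is its own inverse. By a change of variables,
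$U_zf=(f\circ\varphi_z)\varphi_z'$ is unitary on $A^2$, and
\begin{equation}\label{cov}
\la T_aU_zf,U_zf\ra=\int_\disc(a\circ\varphi_z)|f|^2\,dA .
\end{equation}
Since $\varphi_z'=-(1-|z|^2)K_z^0$ and
$1-\varphi_z(u)\ov{\varphi_z(v)}=\frac{(1-|z|^2)(1-u\ov v)}{(1-\ov zu)(1-z\ov v)}$, we have
$$
(1-|z|^2)^{2+k}(1-u\ov v)^kK_z^k(u)\ov{K_z^k(v)}
=\big(1-\varphi_z(u)\ov{\varphi_z(v)}\big)^k\varphi_z'(u)\ov{\varphi_z'(v)} .
$$
A finite sum $\sum c_j\la Sf_j,f_j\ra$ depends only on $S$ and the kernel $\sum c_jf_j(u)\ov{f_j(v)}$, because it is
the trace of $S$ times the operator with that kernel. So, expanding both $k$-th powers above,
\begin{equation}\label{ber}
B_k(S)(z)=(k+1)\sum_{j=0}^k\binom kj(-1)^j\la SU_z\zeta^j,U_z\zeta^j\ra .
\end{equation}
Thus $B_k(S)$ is bounded and continuous. From \eqref{cov} and \eqref{ber} we also get
\begin{equation}\label{bera}
B_k(T_a)(z)=\int_\disc a(\varphi_z(w))\,d\nu_k(w),
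\end{equation}
where $d\nu_k(w)=(k+1)(1-|w|^2)^k\,dA(w)$ is a probability measure. Finally, if $S$ is radial then
\begin{equation}\label{form}
\la Sf,f\ra=\sum_{m\ge0}\lambda_m(S)\,|\la f,e_m\ra|^2\qquad(f\in A^2).
\end{equation}
As $|\la\zeta^jK_z^k,e_m\ra|$ depends on $z$ only through $|z|$, the function $B_k(S)$ is then radial, and
$T_{B_k(S)}\in\radop$.

\section{Three sequence spaces}

For a sequence $x=\{x_n\}_{n\ge0}$, write $\Delta^1_nx=x_{n+1}-x_n$ and $\Delta^2_nx=x_{n+2}-2x_{n+1}+x_n$.
We measure the separation of two indices by
\begin{equation}\label{defq}
q(m,n)=\frac{m+1}{n+1}+\frac{n+1}{m+1}-2=\frac{(m-n)^2}{(m+1)(n+1)} .
\end{equation}
This quantity is symmetric, and it tends to $0$ if and only if $(m+1)/(n+1)\to1$.

\begin{fed}
The spaces $d_1$ and $d_2$ consist of the $x\in\li$ for which, respectively,
$$
\|x\|_{d_1}=\sup_n\,(n+1)|\Delta^1_nx|<\infty,\qquad \|x\|_{d_2}=\sup_n\,(n+2)^2|\Delta^2_nx|<\infty .
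$$
The space $\so$ of slowly oscillating sequences consists of the $x\in\li$ such that for every $\varepsilon>0$
there is $\delta>0$ with $|x_m-x_n|\le\varepsilon$ whenever $q(m,n)\le\delta$.
\end{fed}

\noindent
By the triangle inequality, $\so$ is a closed subspace of $\li$.
The next lemma collects the easy inclusions from \cite{su08} and \cite{gmv}.

\begin{lemma}\label{incl}
$\{\lambda(T):T\in\radop\}\subset d_2\subset d_1\subset\so$.
\end{lemma}

\begin{proof}
The function $g(t)=t^{n+1}(1-t)^2$ vanishes at $0$ and $1$, increases up to $t=(n+1)/(n+3)$, and then decreases.
Hence \eqref{eig} gives
$$
|\Delta^2_n\lambda(T_b)|=\left|\int_0^1b(\sqrt t\,)g'(t)\,dt\right|
\le2\|b\|_\infty\max_{[0,1]}g\le\frac{8\|b\|_\infty}{(n+3)^2}.
$$
If $x\in d_2$, then $\sum_{j\ge n}|\Delta^2_jx|\le\|x\|_{d_2}/(n+1)$. So $\Delta^1_nx$ has a limit, which must be $0$
because $x$ is bounded, and $|\Delta^1_nx|\le\|x\|_{d_2}/(n+1)$.
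If $x\in d_1$ and $m>n$, then $|x_m-x_n|\le\|x\|_{d_1}\big(\frac{m+1}{n+1}-1\big)$, so $x\in\so$.
\end{proof}

\section{The diagonal of an operator in $\toep$}\label{sdiag}

Operators in $\toep$ commute with $T_z$ modulo compact operators, a fact that Engli\v s \cite{eng} used to show that
$\toep\neq\bop$. We need a quantitative version for all the powers of $T_z$. For $f\in A^2$ put
$$
\|f\|_\pm^2=\sum_{j\ge0}(j+1)^{\pm1/2}\,|\la f,e_j\ra|^2 ,
$$
where $\|f\|_+$ may be infinite. Then
\begin{equation}\label{dual}
\|f\|_+=\sup\{|\la f,g\ra|:\ g\in A^2,\ \|g\|_-\le1\}.
\end{equation}
We write $[R,Z]=RZ-ZR$. The first inequality below is a form of the classical weighted estimates for $P$.

\begin{lemma}\label{comm}
Let $a\in L^\infty(\disc)$ and $Z=T_{z^p}$, with $p\ge1$. There is an absolute constant $C$ such that for all $f\in A^2$,
$$
\|T_af\|_+\le C\|a\|_\infty\|f\|_+\qquad\text{and}\qquad\|[T_a,Z]f\|_+\le p^{1/4}\|a\|_\infty\|f\| .
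$$
\end{lemma}

\begin{proof}
For $s=\pm1/2$, polar coordinates and the beta integral give
$$
\int_\disc|f|^2(1-|z|^2)^s\,dA=\sum_{j\ge0}\frac{\Gamma(1+s)\,\Gamma(j+2)}{\Gamma(j+2+s)}\,|\la f,e_j\ra|^2 ,
$$
and the quotient is at most $C(j+1)^{-s}$ by Stirling's formula. By the Cauchy--Schwarz inequality, for $g\in A^2$,
$$
\int_\disc|fg|\,dA\le\left(\int_\disc\frac{|f|^2\,dA}{(1-|z|^2)^{1/2}}\right)^{\!1/2}
\left(\int_\disc|g|^2(1-|z|^2)^{1/2}\,dA\right)^{\!1/2}\le C\|f\|_+\|g\|_- .
$$
Since $\la T_af,g\ra=\la af,g\ra$, the first inequality follows from \eqref{dual}.

For the second, note that
\begin{equation}\label{shift}
Ze_n=\sqrt{\tfrac{n+1}{n+p+1}}\;e_{n+p},\qquad Z^*e_{n+p}=\sqrt{\tfrac{n+1}{n+p+1}}\;e_n\qquad(n\ge0),
\end{equation}
and $Z^*e_j=0$ for $j<p$. Because $Z^*g=P(\ov z^pg)$, Pythagoras' theorem yields
$$
\|\ov z^pg-Z^*g\|^2\le\|g\|^2-\|Z^*g\|^2
=\sum_{j\ge0}\min\Big\{1,\frac p{j+1}\Big\}|\la g,e_j\ra|^2\le p^{1/2}\|g\|_-^2 ,
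$$
where we used $\min\{1,x\}\le\sqrt x$. Consequently,
$$
|\la[T_a,Z]f,g\ra|=|\la af,\ \ov z^pg-Z^*g\ra|\le p^{1/4}\|a\|_\infty\|f\|\,\|g\|_- ,
$$
and \eqref{dual} applies again.
\end{proof}

\begin{pro}\label{nec}
If $R\in\toep$, radial or not, then $\lambda(R)\in\so$.
\end{pro}

\begin{proof}
The map $R\mapsto\lambda(R)$ is a linear contraction into $\li$, and $\so$ is a closed subspace. So we may assume that
$R$ is a finite product of Toeplitz operators. Let $Z=T_{z^p}$. Using Lemma \ref{comm} and the identity
$$
[T_aR',Z]=T_a[R',Z]+[T_a,Z]R',
$$
we get, by induction on the number of factors, a constant $C_R$ independent of $p$ such that
$\|[R,Z]f\|_+\le C_R\,p^{1/4}\|f\|$ for all $f\in A^2$. Given $m>n$, choose $p=m-n$. By \eqref{shift},
$$
\sqrt{\frac{n+1}{m+1}}\;|\lambda_m(R)-\lambda_n(R)|=|\la[R,Z]e_n,e_m\ra|
\le\frac{\|[R,Z]e_n\|_+}{(m+1)^{1/4}}\le C_R\Big(1-\frac{n+1}{m+1}\Big)^{1/4}.
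$$
Hence $\lambda_m(R)-\lambda_n(R)\to0$ as $(m+1)/(n+1)\to1$.
\end{proof}

\section{Approximation of a radial operator}\label{sapp}

For $k,n,m\ge0$ consider the weights
$$
c_k(n,m)=\int_\disc|\la U_we_n,e_m\ra|^2\,d\nu_k(w).
$$
They are nonnegative, and $\sum_mc_k(n,m)=1$ because $\|U_we_n\|=1$.
The next lemma is the diagonal form of the known identity $T_{B_k(S)}=\int U_wSU_w\,d\nu_k(w)$ for radial $S$,
which underlies the radial results of \cite{su05} and \cite{ddmo} (see also \cite[Section 5]{mo}).

\begin{lemma}\label{aver}
If $S$ is radial, then $\lambda_n(T_{B_k(S)})=\sum_{m}c_k(n,m)\,\lambda_m(S)$.
\end{lemma}

\begin{proof}
Fix $k$ and $n$. By \eqref{form}, the difference between the two sides is
$$
D(S)=\int_\disc B_k(S)\,|e_n|^2\,dA-\int_\disc\la SU_we_n,U_we_n\ra\,d\nu_k(w).
$$
By \eqref{ber}, this is a finite linear combination of averages of expressions $\la Sf,f\ra$ with $\|f\|\le1$.
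So \eqref{form} shows that $D(S)=\sum_m\alpha_m\lambda_m(S)$ for some $\alpha\in\ell^1$ independent of $S$.
If $b$ is bounded and radial, \eqref{bera} and \eqref{cov} give
$$
D(T_b)=\int_\disc\int_\disc\big[b(\varphi_z(w))-b(\varphi_w(z))\big]\,|e_n(z)|^2\,dA(z)\,d\nu_k(w)=0,
$$
since $|\varphi_z(w)|=|\varphi_w(z)|$. In view of \eqref{eig}, the power series $\sum_m\alpha_m(m+1)t^m$, which
converges on $[0,1)$ and in $L^1(0,1)$, has integral zero against every bounded function.
Therefore it vanishes, and $\alpha=0$.
\end{proof}

\begin{lemma}\label{mom}
For $k\ge1$ and $n\ge0$ we have $\sum_mc_k(n,m)\,q(m,n)\le2/k$.
\end{lemma}

\begin{proof}
Fix $w\in\disc$, and put $t=|w|^2$, $u_m=\la U_we_n,e_m\ra$ and $F=\varphi_w^{\,n+1}/\sqrt{n+1}$. Then
$$
F'=\sqrt{n+1}\,\varphi_w^{\,n}\varphi_w'=U_we_n=\sum_m\sqrt{m+1}\,u_m\zeta^m,\qquad
F=F(0)+\sum_m\frac{u_m\,\zeta^{m+1}}{\sqrt{m+1}} .
$$
On the unit circle $|\varphi_w|=1$, and the mean of $|\varphi_w'|^2$ is
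$(1-t)^2\sum_{j\ge0}(j+1)^2t^j=(1+t)/(1-t)$. So Parseval's identity on the circle, applied to $F'$ and to $F$, gives
$$
\sum_m(m+1)|u_m|^2=(n+1)\,\frac{1+t}{1-t}\qquad\text{and}\qquad\sum_m\frac{|u_m|^2}{m+1}\le\frac1{n+1}.
$$
Since $\sum_m|u_m|^2=1$, it follows from \eqref{defq} that
$$
\sum_m|u_m|^2q(m,n)\le\frac{1+t}{1-t}+1-2=\frac{2t}{1-t}.
$$
The integral of the last expression against $d\nu_k(w)$ is $2(k+1)\int_0^1t(1-t)^{k-1}\,dt=2/k$.
\end{proof}

\noindent
We can now prove the main theorem of \cite{su08}. Condition (4) is the reformulation found in \cite{gmv}.

\begin{theo}\label{main}
For a radial operator $S\in\bop$, the following conditions are equivalent.
\begin{enumerate}
\item[{\em (1)}] $S\in\toep$.
\item[{\em (2)}] $\lambda(S)$ lies in the $\li$-closure of $d_2$.
\item[{\em (3)}] $\lambda(S)$ lies in the $\li$-closure of $d_1$.
\item[{\em (4)}] $\lambda(S)\in\so$.
\item[{\em (5)}] $\|T_{B_k(S)}-S\|\to0$ as $k\to\infty$.
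\item[{\em (6)}] $S$ lies in the norm closure of $\radop$.
\end{enumerate}
\end{theo}

\begin{proof}
Since $T_{B_k(S)}\in\radop\subset\toep$, we have $(5)\Rightarrow(6)\Rightarrow(1)$, and Proposition \ref{nec} gives
$(1)\Rightarrow(4)$. Taking closures in Lemma \ref{incl} gives $(6)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$.
Only $(4)\Rightarrow(5)$ remains.

Suppose that $\lambda=\lambda(S)\in\so$. Let $\varepsilon>0$ and take $\delta$ as in the definition of $\so$.
Considering separately $q(m,n)\le\delta$ and $q(m,n)>\delta$, we see that
$$
|\lambda_m-\lambda_n|\le\varepsilon+\frac{2\|S\|}{\delta}\,q(m,n)\qquad\text{for all }m,n\ge0.
$$
The operator $T_{B_k(S)}-S$ is radial and $\sum_mc_k(n,m)=1$, so Lemma \ref{aver} yields
\begin{equation}\label{err}
\|T_{B_k(S)}-S\|\le\sup_n\sum_mc_k(n,m)\,|\lambda_m-\lambda_n| .
\end{equation}
By Lemma \ref{mom}, the right side is at most $\varepsilon+4\|S\|/(\delta k)$, which is less than $2\varepsilon$
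for large $k$.
\end{proof}

\noindent
The last step is the classical argument of Bernstein and Korovkin \cite{kor}, with the test sequences $1$, $m+1$ and
$1/(m+1)$. Radiality is essential for $(1)\Rightarrow(5)$: Mitkovski and Ouyang \cite{mo} have found a compact
operator $S$, necessarily in $\toep$, for which the norms $\|T_{B_k(S)}\|$ are unbounded.

When the eigenvalues are in $d_1$, the same proof gives a rate of convergence.

\begin{coro}
If $S$ is radial and $\lambda=\lambda(S)\in d_1$, then $\|T_{B_k(S)}-S\|\le2\|\lambda\|_{d_1}/\sqrt k$ for every $k\ge1$.
\end{coro}

\begin{proof}
For $m>n$, the Cauchy--Schwarz inequality gives
$$
\Big(\sum_{j=n}^{m-1}\frac1{j+1}\Big)^2\le(m-n)\sum_{j=n}^{m-1}\frac2{(j+1)(j+2)}=2q(m,n).
$$
Thus $|\lambda_m-\lambda_n|\le\|\lambda\|_{d_1}\sqrt{2q(m,n)}$ for all $m$ and $n$. By Cauchy--Schwarz again and
Lemma \ref{mom}, $\sum_mc_k(n,m)\sqrt{2q(m,n)}\le2/\sqrt k$. Now apply \eqref{err}.
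\end{proof}

\begin{thebibliography}{99}

\bibitem{bhv} W. Bauer, C. Herrera Ya\~nez and N. Vasilevski,
\emph{Eigenvalue characterization of radial operators on weighted Bergman spaces over the unit ball},
Integral Equations Operator Theory 78 (2014), 271--300.

\bibitem{ddmo} M. Dawson, V. Dewage, M. Mitkovski and G. \'Olafsson,
\emph{Quantum harmonic analysis on the unweighted Bergman space of the unit ball}, arXiv:2410.23110.

\bibitem{ddo} M. Dawson, V. Dewage and G. \'Olafsson,
\emph{Quantum harmonic analysis and the differential operators on weighted Bergman spaces of bounded symmetric domains},
arXiv:2610.33428.

\bibitem{eng} M. Engli\v s,
\emph{Density of algebras generated by Toeplitz operators on Bergman spaces}, Ark. Mat. 30 (1992), 227--243.

\bibitem{gmv} S. M. Grudsky, E. A. Maximenko and N. L. Vasilevski,
\emph{Radial Toeplitz operators on the unit ball and slowly oscillating sequences},
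Commun. Math. Anal. 14 (2013), no. 2, 77--94.

\bibitem{hmv} C. Herrera Ya\~nez, E. A. Maximenko and N. Vasilevski,
\emph{Radial Toeplitz operators revisited: discretization of the vertical case},
Integral Equations Operator Theory 83 (2015), 49--60.

\bibitem{kor} P. P. Korovkin,
\emph{On convergence of linear positive operators in the space of continuous functions},
Dokl. Akad. Nauk SSSR 90 (1953), 961--964.

\bibitem{mo} M. Mitkovski and Y. Ouyang,
\emph{A compact counterexample to Su\'arez's Berezin approximation question}, arXiv:2609.10846.

\bibitem{su04} D. Su\'arez,
\emph{Approximation and symbolic calculus for Toeplitz algebras on the Bergman space},
Rev. Mat. Iberoamericana 20 (2004), 563--610.

\bibitem{su05} D. Su\'arez,
\emph{Approximation and the $n$-Berezin transform of operators on the Bergman space},
J. Reine Angew. Math. 581 (2005), 175--192.

\bibitem{su08} D. Su\'arez,
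\emph{The eigenvalues of limits of radial Toeplitz operators},
Bull. London Math. Soc. 40 (2008), 631--641; arXiv:0710.0797.

\bibitem{xia} J. Xia,
\emph{Localization and the Toeplitz algebra on the Bergman space}, J. Funct. Anal. 269 (2015), 781--814.

\end{thebibliography}

\end{document}
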